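# Death without birth of entanglement between two accelerating Unruh-DeWitt detectors coupled with powers of a scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two Gaussian-switched Unruh-DeWitt detectors with a common acceleration $a$ and a transverse separation $L$, coupled with the $n$-th Wick power of a massless scalar field. We work at leading order in the coupling, for arbitrary gap and duration. We prove that, for every $n$, acceleration never entangles detectors that would be unentangled at rest, and that no entanglement survives when $aL\ge2\sqrt3$. The negativity decreases with the acceleration for all parameters if and only if $n=1$. For $n\ge2$, acceleration can increase entanglement that is already present.

## 1 Introduction

An Unruh-DeWitt detector is a two-level system coupled locally with a quantum field. A single accelerating detector perceives the vacuum as thermal. A pair of detectors can extract entanglement from the vacuum, a process called entanglement harvesting. Whether acceleration helps or hinders harvesting depends on a competition between thermal noise and the change in the field correlations.

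For detectors displaced along the acceleration, this question was treated in a saddle-point approximation in [2]. Later numerical work [3,4] found that acceleration can enlarge the range of distances at which harvesting occurs. Other uniform motions were studied numerically in [5,6]. For detectors at rest in a thermal bath, it is a theorem that temperature reduces the negativity [7]. That theorem does not cover acceleration, which also changes the geometry.

Wu, Tang and Shi [1] considered detectors displaced perpendicularly to the acceleration, with linear or quadratic coupling. They found the matrix elements to be finite at nonzero separation, in contrast with the divergences met for overlapping quadratic detectors [8]. Evaluating their integrals numerically at one value of the gap, they observed monotonic decay with acceleration for linear coupling and non-monotonic behaviour for quadratic coupling. They also described the entanglement as created by acceleration. More recently, inertial detectors coupled with operators of any scaling dimension were studied in [9]. Analytic matrix elements, and an exact optimal gap in de Sitter space, were obtained in [10]. To our knowledge, none of these works proves how the negativity depends on the acceleration.

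In this paper we treat the arrangement of [1] for every power $n\ge1$, every gap and every duration, and prove the following.

1. The detectors are entangled exactly when $L$ is below a critical distance $L_*(a)$, and there the negativity decreases strictly with $L$.
2. There is a universal bound $aL_*(a)<2\sqrt3$. The best constant tends to $2$ as $n\to\infty$.
3. For $n=1$, the negativity decreases strictly with $a$ until it vanishes, and it never returns.
4. For every $n$ and every $a>0$, $L_*(a)<L_*(0)$. Thus acceleration gives birth to no entanglement in this arrangement.
5. For every $n\ge2$, the negativity can increase with $a$. We find its exact initial rate of change.

The main tool is Bougerol's identity for Brownian motion [11,12]. It turns the correlation term of the accelerating pair into an average of inertial ones. No numerical integration is used.

Section 2 sets up the model and proves statements 1 and 2. Section 3 treats linear coupling, and section 4 treats quadratic and higher couplings. Section 5 discusses extensions and limitations. Three appendices contain the longer calculations.

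## 2 Set up

Two identical point-like detectors follow $t=a^{-1}\sinh a\tau$, $z=a^{-1}\cosh a\tau$, $y=0$, at $x=0$ and $x=L>0$ respectively. By $a=0$ we mean detectors at rest. Their interaction Hamiltonians are

$$
H_j=\lambda\chi(\tau)\left(\sigma_j^+e^{i\Omega\tau}+\sigma_j^-e^{-i\Omega\tau}\right):\!\Phi^n\!:(x_j(\tau)),\qquad \chi(\tau)=\frac{e^{-\tau^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma},
$$

with $\Omega\ge0$. The detectors start in their ground states. The field starts in the Minkowski vacuum, which also defines the Wick ordering. We choose units with $\sigma=1$.

By Wick's theorem, the two-point function along the worldlines is $n!(4\pi^2)^{-n}W_L(\tau_1-\tau_2)$, where

$$
W_L(s)=\left[L^2-S(s-i0)^2\right]^{-n},\qquad S(s)=\frac2a\sinh\frac{as}2 .
$$

At order $\lambda^2$ the negativity is $\mathcal N=\max(|M|-P,0)$, where $P$ is the transition probability and $M$ is the time-ordered correlation term [1,8,9]. Throughout, "entangled" means $\mathcal N>0$ at this order.

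With the weight $\chi(\tau_1)\chi(\tau_2)$, the variables $s=\tau_1-\tau_2$ and $\tau_1+\tau_2$ are independent, each with density $\gamma(s)=e^{-s^2/4}/2\sqrt\pi$. Writing $\mathbb E$ for averages and integrating over $\tau_1+\tau_2$, we obtain

$$
P=Cp,\qquad M=Cm,\qquad \mathcal N=C\max(|m|-p,0),\qquad C=\frac{\lambda^2n!\,e^{-\Omega^2}}{(4\pi^2)^n},
$$

$$
p=e^{\Omega^2}\,\mathbb E\left[e^{-i\Omega s}W_0(s)\right],\qquad
m=\lim_{\epsilon\downarrow0}\mathbb E\left[(L^2+i\epsilon-S^2)^{-n}\right]. \tag{2.1}
$$

Time ordering replaces $s$ by $|s|$ in $W_L$, and this gives the prescription in $m$. Note that $p=p_n(a,\Omega)$ does not depend on $L$, while $m=m(a,L)$ does not depend on $\Omega$.

### 2.1 Calculation of $P$

The spectral representation is $W_0(s)=\int\rho_n(\omega)e^{-i\omega s}d\omega$, with (cf. [10,13])

$$
\rho_n(\omega)=\frac1{(2n-1)!}\,\frac{\omega}{1-e^{-2\pi\omega/a}}\prod_{k=1}^{n-1}(\omega^2+k^2a^2).
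$$

For $n=1$ this is the Planck spectrum. The other cases follow by induction, because $U_n(v)=W_0(-iv)$ satisfies $U_n''+n^2a^2U_n=2n(2n+1)U_{n+1}$. Hence

$$
p_n(a,\Omega)=\int_{-\infty}^\infty\rho_n(\omega)\,e^{-\omega^2-2\Omega\omega}d\omega . \tag{2.2}
$$

The function $\rho_ne^{-\pi\omega/a}$ is even and positive, so (2.2) is smallest at $\Omega=\pi/2a$. This detailed-balance argument is due to [10]. The minimum equals $\mathbb E\,W_0(s-i\pi/a)$, and therefore

$$
p_n(a,\Omega)\ge p_n(a,\pi/2a)=\mathbb E\left[(4/a^2+S^2)^{-n}\right]. \tag{2.3}
$$

### 2.2 Calculation of $M$

For detectors at rest, write $m(0,L)=L^{-2n}\varphi(L/2)$, where

$$
\varphi(X)=\mathbb E\left[\left(1-\frac{s^2}{4X^2}+i0\right)^{-n}\right]=\varphi_R(X)-i\varphi_I(X).
$$

Appendix A establishes the following properties, with $g_n=\Gamma(n-\frac12)/\Gamma(n)$.

- The functions $X^{-2n}\varphi_R$ and $X^{-2n}\varphi_I$ are positive and strictly decreasing.
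- The function $\varphi$ is analytic and bounded in a sector around the positive axis, and $\varphi(\infty)=1$.
- The ratio $\varphi(X)/X$ is bounded for $X>0$ and tends to $-ig_n$ as $X\to0$.

Now let $B$ be a standard Brownian motion and $Z$ an independent standard normal variable. Bougerol's identity ([11]; [12, Theorem 3.1]) states that, for fixed $t$, $\sinh B_t$ has the same law as $Z\left(\int_0^te^{2B_u}du\right)^{1/2}$. Since $as/2$ has variance $t=a^2/2$, Brownian scaling gives

$$
S\overset{\text{law}}{=}\frac sw,\qquad w=\left(\int_0^1e^{\sqrt2\,aB_u}du\right)^{-1/2}, \tag{2.4}
$$

with $w$ independent of $s$. All moments of $w$ exist, because $|\log w|\le a\max_{[0,1]}|B|/\sqrt2$.

We insert (2.4) in (2.1) at $\epsilon>0$. Since $\varphi$ is bounded in a sector, the limit $\epsilon\downarrow0$ can be taken inside the average:

$$
m(a,L)=L^{-2n}\,\mathbb E\,\varphi(wL/2). \tag{2.5}
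$$

Thus acceleration acts on $m$ as a random rescaling of the interaction time.

Two averages of $w$ will be needed. The density of $S$ at zero is $\gamma(0)$, and that of $s/w$ is $\gamma(0)\,\mathbb Ew$. Also, (2.4) gives $-\mathbb E\log w=\mathbb E\log(S/s)$, and $\log(\sinh x/x)\le x^2/6$. Hence

$$
\mathbb E\,w=1,\qquad -\mathbb E\log w\le\frac{a^2}{12}. \tag{2.6}
$$

### 2.3 Calculation of negativity

By (2.5), $m$ is finite and continuous for $L>0$. Both $\operatorname{Re}m$ and $-\operatorname{Im}m$ are positive and strictly decreasing in $L$, and $m\to0$ as $L\to\infty$. As $L\to0$, dominated convergence and $\mathbb Ew=1$ give $L^{2n-1}m\to-ig_n/2$. Since $p>0$, we have the first result.

**Result 1.** *For all $n\ge1$ and $a,\Omega\ge0$, there is a unique $L_*(a,\Omega)\in(0,\infty)$ such that $\mathcal N>0$ if and only if $L<L_*$. On that interval $\mathcal N$ decreases strictly with $L$. As $L\to0$, $\mathcal N\sim\frac12Cg_nL^{1-2n}$, whatever the acceleration.*

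Next we bound $L_*$. Inequality (A.2), together with (2.4) and (2.5), gives for every $\kappa>0$

$$
|m|\le(1+\kappa^2)^{1/4}\,\mathbb E\left[\left((L^2-S^2)^2+\kappa^2S^4\right)^{-n/2}\right].
$$

Put $\nu=4/(aL)^2$. Then $4/a^2+S^2=\nu(L^2-S^2)+(1+\nu)S^2$, and the Cauchy-Schwarz inequality gives

$$
(4/a^2+S^2)^2\le\left[\nu^2+\frac{(1+\nu)^2}{\kappa^2}\right]\left[(L^2-S^2)^2+\kappa^2S^4\right].
$$

Comparing with (2.3), we find

$$
\frac{|m|}p\le(1+\kappa^2)^{1/4}\left[\nu^2+\frac{(1+\nu)^2}{\kappa^2}\right]^{n/2}. \tag{2.7}
$$

For $\nu\le1/3$ and $\kappa=4$, the right side is at most $17^{1/4}(2/9)^{1/2}=(68/81)^{1/4}<1$.

For any fixed $\nu_0<1$, a large $\kappa$ makes the bracket uniformly smaller than one on $\nu\le\nu_0$. The right side is then smaller than one for all large $n$.

Conversely, fix $\nu>1$, take $\Omega=\pi/2a$, and let $a\to0$. Then (2.5) gives $L^{2n}m\to1$, while (2.3) gives $(2/a)^{2n}p\to1$. Hence $|m|/p\to\nu^n>1$, and the detectors are entangled.

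**Result 2.** *For every $n$, gap and duration, $|M|<P$ whenever $aL\ge2\sqrt3$. The supremum of $aL_*$ over $a$ and $\Omega$ lies in $[2,2\sqrt3]$ and tends to $2$ as $n\to\infty$.*

The value $2$ also appears in the saddle-point estimate of [2] for longitudinal separation.

## 3 Linear coupling

### 3.1 Calculation of $P$ and $M$

Let $n=1$ and $a>0$. Differentiating (2.2) and combining positive and negative frequencies, we obtain

$$
\partial_ap=\int_0^\infty\omega\,\partial_a\!\coth\frac{\pi\omega}a\;\cosh(2\Omega\omega)\,e^{-\omega^2}d\omega , \tag{3.1}
$$

whose integrand is positive.

Define $h=\operatorname{arcsinh}(aL/2)$ and $\ell=2h/a$. The quantity $\ell$ is the proper time that light needs to pass between the detectors. We have

$$
\frac1{L^2-S^2}=\frac a{4L\cosh h}\left[\coth\frac{a(\ell-s)}2+\coth\frac{a(\ell+s)}2\right].
$$

Separating the principal value from the pole contributions gives

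$$
m=\frac{G(\ell,a)}{L\cosh h},\qquad G=R-\frac{i\sqrt\pi}2e^{-\ell^2/4},
$$

$$
R=\operatorname{PV}\,\mathbb E\left[\frac a2\coth\frac{a(\ell-s)}2\right]=\int_0^\infty\sin(\omega\ell)\coth\frac{\pi\omega}a\,e^{-\omega^2}d\omega .
$$

This agrees with the expression in [1], up to the overall normalization.

### 3.2 Calculation of negativity

Put $T=\tanh h$ and $\eta=-\ell\,\partial_\ell\log|G|$. At fixed $L$ we have $a\partial_ah=T$ and $a\partial_a\log\ell=T/h-1$. Therefore

$$
a\,\partial_a|m|=|m|\left[\eta\left(1-\frac Th\right)-T^2\right]+\frac{a\,(\partial_a|G|)_\ell}{L\cosh h}. \tag{3.2}
$$

The last term describes a change of temperature at fixed geometry, and we bound it as in [7]. Using $|\partial_a|G||\le|\partial_aR|$, $|\sin\omega\ell|\le\omega\ell$ and $\ell<L\cosh h$, we see from (3.1) that it is smaller than $a\,\partial_ap$.

The first term describes the change of geometry. Appendix B proves that

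$$
\eta<2\ \text{ for all }\ell,a>0,\qquad\quad 2\left(1-\frac Th\right)<T^2\ \text{ for }0<aL\le2\sqrt3 . \tag{3.3}
$$

So the first term is negative in that range, and $\partial_a(|m|-p)<0$ for $0<a\le2\sqrt3/L$. For larger $a$, Result 2 gives $|m|<p$. Both $m$ and $p$ are continuous at $a=0$, and we conclude the following.

**Result 3.** *Let $n=1$ and $\Omega\ge0$. If $L\ge L_*(0,\Omega)$, then $\mathcal N=0$ for all $a$. Otherwise there is a unique $a_*\in(0,2\sqrt3/L)$ such that $\mathcal N$ decreases strictly on $[0,a_*]$ and vanishes for $a\ge a_*$. In particular, $L_*(a,\Omega)$ decreases strictly with $a$.*

## 4 Quadratic and higher couplings

For $n\ge2$ the difference $|m|-p$ need not decrease. We show instead that, once detectors at rest are unentangled, the relative increase of $p$ always exceeds that of $|m|$.

### 4.1 Calculation of $P$

In (2.2), keep only $\omega>0$, drop the Planck factor, and keep the two highest powers of $\omega$. Everything discarded is positive. Since $\sum_{k<n}k^2=(n-1)n(2n-1)/6$, we obtain for $a>0$

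$$
p_n(a,\Omega)>p_n(0,\Omega)+\frac{na^2}{12}\,p_{n-1}(0,\Omega). \tag{4.1}
$$

The two sides differ by $O(a^4)$ as $a\to0$, because the thermal part is $O(a^{2n})$.

Let $I_k=\int_0^\infty\omega^ke^{-\omega^2-2\Omega\omega}d\omega$, so that $p_n(0,\Omega)=I_{2n-1}/(2n-1)!$. Integration by parts gives

$$
kI_{k-1}=2I_{k+1}+2\Omega I_k\ge2I_{k+1}.
$$

With $k=2n-2$ this reads $p_{n-1}(0,\Omega)\ge2(2n-1)\,p_n(0,\Omega)$. Hence

$$
p_n(a,\Omega)>p_n(0,\Omega)\left[1+\frac{n(2n-1)}6a^2\right]. \tag{4.2}
$$

We also note that

$$
p_n(0,\Omega)\le p_n(0,0)=4^{-n}c_n,\qquad c_n=\frac{2^n}{(2n-1)!!}. \tag{4.3}
$$

### 4.2 Calculation of $M$

Put $N=(n+1)/2$ and $X=L/2$. Appendices A and C prove two facts about the inertial function. First,

$$
Y^2|\varphi''(Y)|\le K_n:=5.38\,nN^{1/4}\qquad\text{for all }Y>0. \tag{4.4}
$$

Second, for $n\ge2$,

$$
|\varphi(X)|\le c_nX^{2n}\quad\Longrightarrow\quad|\varphi(X)|>\mu_n:=\frac{K_n}{2n(2n-1)}. \tag{4.5}
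$$

By Taylor's formula and (4.4), for every $w>0$,

$$
\left|\varphi(wX)-\varphi(X)-(w-1)X\varphi'(X)\right|\le K_n\int_1^w\frac{w-u}{u^2}du=K_n(w-1-\log w). \tag{4.6}
$$

We average over $w$. The linear term drops out by (2.6), and (2.5) gives

$$
|m(a,L)-m(0,L)|\le L^{-2n}K_n\frac{a^2}{12}. \tag{4.7}
$$

This bound holds for every acceleration, however large.

### 4.3 Calculation of negativity

Suppose that the detectors at rest are unentangled, so that $|m(0,L)|\le p_n(0,\Omega)$. By (4.3) this implies $|\varphi(X)|\le c_nX^{2n}$, and so $|\varphi(X)|>\mu_n$. Using (4.7) and then (4.2), we obtain for every $a>0$

$$
|m(a,L)|\le|m(0,L)|\left[1+\frac{K_na^2}{12|\varphi(X)|}\right]<p_n(0,\Omega)\left[1+\frac{n(2n-1)}6a^2\right]<p_n(a,\Omega).
$$

Taking $L=L_*(0,\Omega)$, and using Result 3 for $n=1$, we arrive at the absence of birth.

**Result 4.** *For every $n\ge1$, $\Omega\ge0$ and $a>0$, one has $L_*(a,\Omega)<L_*(0,\Omega)$. Detectors that are unentangled at rest are unentangled at every acceleration.*

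It remains to see when existing entanglement grows. As $a\to0$,

$$
\frac{w-1}a\to-\frac1{\sqrt2}\int_0^1B_u\,du ,
$$

and the limit has variance $1/6$. For $a\le1$, the right side of (4.6) divided by $a^2$ is at most $K_nB_*^2e^{B_*}/4$, where $B_*=\max_{[0,1]}|B|$. This bound is integrable, so dominated convergence gives

$$
m(a,L)=L^{-2n}\left[\varphi(X)+\frac{a^2}{12}X^2\varphi''(X)\right]+o(a^2). \tag{4.8}
$$

Combining this with (4.1), we find for $L<L_*(0,\Omega)$

$$
\mathcal N(a)-\mathcal N(0)=\frac{Ca^2}{12}\,D+o(a^2),\qquad
D=\frac{X^2\operatorname{Re}\left(\overline{\varphi}\,\varphi''\right)}{L^{2n}|\varphi|}-n\,p_{n-1}(0,\Omega). \tag{4.9}
$$

By (A.7), the first term of $D$ is asymptotic to

$$
\frac{3g_n}{4(2n-3)}L^{3-2n}\quad(L\to0),\qquad\qquad 12n\,L^{-2n-2}\quad(L\to\infty).
$$

It therefore tends to $+\infty$ at small $L$ and is positive at large $L$. On the other hand, $p_n(0,\Omega)$ and $p_{n-1}(0,\Omega)$ tend to zero as $\Omega\to\infty$.

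**Result 5.** *Let $n\ge2$ and $L<L_*(0,\Omega)$. A small acceleration raises the negativity if $D>0$ and lowers it if $D<0$. One has both $\mathcal N(0)>0$ and $D>0$ in each of the following cases:*

- *any gap, with $L$ sufficiently small;*
- *any sufficiently large $L$, with the gap sufficiently large depending on $L$.*

*In these cases $\mathcal N$ is non-monotonic in $a$, since it vanishes for $aL\ge2\sqrt3$.*

The two cases differ physically. The real and imaginary parts of $m$ come from the anticommutator and the commutator, which are associated with harvesting and with communication respectively [14]. At small $L$ the growth comes from the imaginary part. At large $L$, (4.8) and (A.7) give the same leading growth for $\operatorname{Re}m$ alone, so the enhancement persists when the commutator is removed.

## 5 Conclusion

We have proved, for all gaps and durations, the distinction between linear and quadratic coupling that was observed numerically in [1]. Linear coupling is the only power for which the negativity always decreases with the acceleration. For no power does acceleration create entanglement where there is none at rest. This contrasts with the enlarged range found for longitudinal separation in [3,4]. For every power the entanglement is dead once $aL\ge2\sqrt3$.

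Only the two-point function entered the proofs. The results therefore hold for any scalar primary of integer dimension $n$ in a conformal field theory in three or more dimensions. This includes the massless Dirac coupling $:\!\bar\psi\psi\!:$ in four dimensions, for which $n=3$.

Our statements concern order $\lambda^2$ and simultaneous Gaussian switching. We do not claim that $2\sqrt3$ is optimal at fixed $n$. For $n\ge2$ and $L<L_*(0,\Omega)$, we have not excluded that the negativity vanishes and then reappears before $aL$ reaches $2\sqrt3$.

## A Special integrals

The variable $q=s^2/4$ has density $q^{-1/2}e^{-q}/\sqrt\pi$. For $X^2$ slightly above the positive axis, substitute $q=X^2u$ and rotate the contour. For any $0<\alpha<\pi/2$ this gives

$$
\varphi(X)=\frac X{\sqrt\pi}\int_0^{\infty e^{-i\alpha}}u^{-1/2}e^{-X^2u}(1-u)^{-n}du . \tag{A.1}
$$

On the ray, $|1-u|\ge\sin\alpha$. Hence $\varphi$ is analytic and bounded in a sector around the positive axis, and $\varphi(\infty)=1$. The integral converges absolutely at $X=0$, so $\varphi/X$ is bounded. Rotating the ray to the negative axis at $X=0$ gives $\varphi/X\to-ig_n$.

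Taking absolute values in (A.1), with $q=X^2|u|\cos\alpha$ and $\kappa=\tan\alpha$, gives

$$
|\varphi(X)|\le(1+\kappa^2)^{1/4}\,\mathbb E\left|1-(1-i\kappa)\frac{s^2}{4X^2}\right|^{-n}. \tag{A.2}
$$

For $z=X^2<0$, write $(1-q/z)^{-n}=\Gamma(n)^{-1}\int_0^\infty v^{n-1}e^{-v(1-q/z)}dv$. Averaging over $q$ gives $\Gamma(n)^{-1}\int_0^\infty v^{n-1}e^{-v}(1-v/z)^{-1/2}dv$. We continue to $z>0$ through the upper half-plane and put $v=zu$:

$$
\varphi_R=\frac{X^{2n}}{\Gamma(n)}\int_0^1\frac{u^{n-1}e^{-X^2u}}{\sqrt{1-u}}du,\qquad
\varphi_I=\frac{X^{2n}}{\Gamma(n)}\int_1^\infty\frac{u^{n-1}e^{-X^2u}}{\sqrt{u-1}}du . \tag{A.3}
$$

This proves the positivity and monotonicity used in section 2. Expanding $u^{n-1}$ about $u=1$, we also obtain

$$
\varphi_I(X)=Xe^{-X^2}\sum_{j=0}^{n-1}\frac{X^{2j}}{j!}\,g_{n-j}. \tag{A.4}
$$

The derivative of $u^{1/2}(1-u)^{1-n}e^{-zu}$ integrates to zero along the ray. For $f(z)=\varphi/X$ this says $zf''+(z+\frac32-n)f'+\frac12f=0$. Equivalently,

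$$
X^2\varphi''+2(X^2-n)X\varphi'+2n\varphi=0. \tag{A.5}
$$

Next, $\varphi''=2X(3f'+2zf'')$, and one integration by parts gives

$$
X^2\varphi''(X)=\frac{4nX^3}{\sqrt\pi}\int_0^{\infty e^{-i\alpha}}u^{3/2}e^{-X^2u}(1-u)^{-n-1}du . \tag{A.6}
$$

Dominated convergence, followed by a beta integral or a gamma integral, gives for $n\ge2$

$$
X^2\varphi''\sim-\frac{6ig_n}{2n-3}X^3\quad(X\to0),\qquad X^2\varphi''\sim\frac{3n}{X^2}\quad(X\to\infty). \tag{A.7}
$$

To prove (4.4), choose $c=\cos\alpha=3/(5\sqrt N)$ and write $r=|u|$. Bernoulli's inequality and $1+Nr^2\ge2\sqrt N\,r$ give

$$
|1-u|^{n+1}=(1-2cr+r^2)^N\ge1+Nr^2-2Ncr\ge\tfrac45\sqrt N\,r .
$$

Inserting this in (A.6), we obtain

$$
X^2|\varphi''|\le\frac{4n}{\sqrt\pi}\,\frac5{4\sqrt N}\,\Gamma\!\left(\tfrac32\right)c^{-3/2}=\tfrac52\left(\tfrac53\right)^{3/2}nN^{1/4}<K_n .
$$

## B Linear coupling

We prove (3.3). Write $R=\operatorname{PV}\int\gamma(\ell-v)\frac a2\coth\frac{av}2\,dv$. Since $\gamma'(s)=-s\gamma(s)/2$,

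$$
\partial_\ell R=-\frac\ell2R+b(\ell),\qquad b(\ell)=\tfrac12\,\mathbb E[\xi\coth\xi],\qquad\xi=\frac{a(\ell-s)}2 .
$$

The function $\xi\coth\xi$ is even, convex and at least one. Thus $b\ge1/2$, and $b$ is nondecreasing for $\ell\ge0$. As $R$ vanishes at $\ell=0$,

$$
G=e^{-\ell^2/4}\left(J-\frac{i\sqrt\pi}2\right),\qquad J=\int_0^\ell e^{v^2/4}b(v)\,dv .
$$

Put $x=\ell/2$ and $F=\int_0^xe^{u^2}du$. Then $F\le J\le2b(\ell)F$, which implies $\ell J'/J\ge xe^{x^2}/F$. Hence

$$
\eta=2x^2-\frac{\ell J'}J\,\frac{J^2}{J^2+\pi/4}\le2x^2-\frac{xe^{x^2}F}{F^2+\pi/4}.
$$

The last expression is smaller than $2$ exactly when

$$
F\left[xe^{x^2}-2(x^2-1)F\right]>\frac\pi2(x^2-1). \tag{B.1}
$$

The bracket has the expansion

$$
\sum_{k\ge0}\frac{2k-3}{4k^2-1}\frac{x^{2k+1}}{k!}\ \ge\ x\left(3-\frac{x^2}3+\frac{x^4}{30}\right)\ \ge\ \frac{13}6x .
$$

Since $F\ge x$, the left side of (B.1) exceeds $2x^2$. This proves $\eta<2$.

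The second inequality in (3.3) says that $(2-T^2)\operatorname{artanh}T-2T<0$ for $0<T\le\sqrt3/2$. We have

$$
\frac{(2-T^2)\operatorname{artanh}T-2T}{T^3}=-\frac13+\sum_{k\ge2}\frac{2k-3}{4k^2-1}T^{2k-2},
$$

which increases with $T$. It is negative at $T=\sqrt3/2$, because $\frac54\log(2+\sqrt3)<1.65<\sqrt3$.

## C Quadratic and higher couplings

We prove (4.5), in which $\mu_n=2.69N^{1/4}/(2n-1)$. Since $X^{-2n}|\varphi|$ is decreasing, it suffices to find $X_0$ such that

$$
|\varphi(X_0)|>c_nX_0^{2n}\qquad\text{and}\qquad|\varphi|>\mu_n\ \text{ on }[X_0,\infty). \tag{C.1}
$$

For $0\le\beta\le\pi/2$, let $y=\varphi_R\cos\beta+\varphi_I\sin\beta$. Then $0<y\le|\varphi|$ and $y(\infty)=\cos\beta$. The function $y$ solves the real equation (A.5), so $y''<0$ at each of its critical points. Consequently, on any interval or half-line, $y$ is at least the smaller of its two end values.

**The case $n=2$.** Here $\mu_2<0.993$ and $c_2=4/3$. With $z=X^2$, equations (A.3) and (A.4) give

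$$
\varphi_R=z^2e^{-z}\sum_{j\ge0}\frac{z^j}{j!\,(j+\frac12)(j+\frac32)},\qquad\varphi_I=\sqrt{\pi z}\,e^{-z}\left(z+\tfrac12\right).
$$

Keeping three terms of the positive series, we obtain the following lower bounds.

| $z$ | $\varphi_R$ | $\varphi_I$ | $\frac35\varphi_R+\frac45\varphi_I$ |
|---|---|---|---|
| $4/5$ | $0.45$ | $0.92$ | $1.006$ |
| $2$ | $1.13$ | $0.84$ | $1.35$ |

The choice $\cos\beta=3/5$ shows that $|\varphi|>1$ for $4/5\le z\le2$. The choice $\beta=0$ shows that $|\varphi|\ge1$ for $z\ge2$. Since $c_2(4/5)^2<1$, (C.1) holds with $X_0^2=4/5$.

**The cases $n\ge3$.** Take $X_0=1$, put $Q=\varphi_I(1)$, and choose $\tan\beta=1/Q$. Then $y(1)\ge Q\sin\beta=\cos\beta=y(\infty)$, so

$$
|\varphi|\ge(1+Q^{-2})^{-1/2}\quad\text{on }[1,\infty). \tag{C.2}
$$

We must check that this exceeds both $\mu_n$ and $c_n$.

For $n=3$, (A.4) gives $Q=11\sqrt\pi/(8e)>0.89$. The bound (C.2) then exceeds $0.66$, whereas $\mu_3<0.64$ and $c_3=8/15$.

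For $n\ge4$, log-convexity of $\Gamma$ gives $g_k\ge(k-\frac12)^{-1/2}$. Keeping three terms in (A.4) and applying Jensen's inequality, we find

$$
Q\ge\frac{g_n+g_{n-1}+\frac12g_{n-2}}e\ge\frac5{2e}\,(n-1.3)^{-1/2}.
$$

Therefore $1+Q^{-2}\le1+1.183(n-1.3)\le0.6(2n-1)$, and (C.2) gives $|\varphi|\ge[0.6(2n-1)]^{-1/2}$.

This exceeds $c_n$, because $c_n\le16/[15(2n-1)]$. It exceeds $\mu_n$ whenever $(2n-1)/\sqrt N>4.35$. The latter ratio increases with $n$ and is larger than $4.42$ at $n=4$. This completes the proof of (4.5).
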